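\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\wt}{\widetilde}
\newcommand{\La}{\Lambda}
\newcommand{\en}{\epsilon}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{Step #1}. }

\begin{document}

\title{\scshape Large deviations of the energy\\ in interacting quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy in a large cube $\La$ inside an interacting Bose or Fermi gas, in any dimension and at any temperature and chemical potential. We prove a full large deviation principle, with the rate function of Einstein's thermodynamic formula, for the energy averaged over a time that is at least the thermal time $\hbar\beta$ and is short on the scale of the side of $\La$. Phase transitions are not excluded. Without averaging the formula is false: in a Fermi gas, the probability that an instantaneous measurement exceeds any given energy density is at least an inverse power of the volume. The proof rests on a reverse Golden--Thompson inequality and on a bound for the flow of entropy through a surface which is linear in the local energy.
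\end{abstract}

\section{Introduction}

Thermodynamics makes two kinds of predictions about matter in equilibrium. It gives the values of the macroscopic observables, and it gives the probability of finding other values in a part of the system. The second prediction is Einstein's formula \cite{ein}. Lebowitz, Lenci and Spohn \cite{lls} posed the problem of deriving it from quantum mechanics, for the density and for the energy in a subdomain, and treated the density of the ideal gases. This paper is about the energy, in the presence of interactions.

\subsection{Classical systems}

Take a gas at reciprocal temperature $\beta$ and fugacity $e^\alpha$, and a region $\La$ that is microscopically large but small compared with the container. Let $s(\en,\rho)$ be the entropy per unit volume at energy density $\en$ and particle density $\rho$. Einstein's formula assigns to the values $(\en,\rho)$ in $\La$ the probability $e^{-|\La|J(\en,\rho)}$, where
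\begin{equation}
J(\en,\rho)=\beta\en-\alpha\rho-s(\en,\rho)+p(\beta,\alpha)
\label{J}
\end{equation}
and $p$ is $\beta$ times the pressure. For classical systems this is a theorem at all temperatures \cite{lan,geo}. Conditioning on the particles outside $\La$ changes the Hamiltonian inside by a surface term, and surface terms do not affect probabilities on the exponential scale of the volume.

\subsection{Quantum systems}

In quantum mechanics the energy $H_\La$ in $\La$ does not commute with the total energy $H$. The commutator is again a surface term, but the classical argument is lost.

For interacting gases in the continuum, Gallavotti, Lebowitz and Mastropietro \cite{glm} obtained the large deviations of the particle number at low density. We know of no corresponding result for the energy. For lattice systems there are results at high temperature \cite{nr,lr}, in one dimension \cite{og}, and under a decoupling hypothesis \cite{or}. The natural route to a general theorem would be to compare the reduced state in $\La$ with the Gibbs state of $H_\La$, up to a factor $e^{o(|\La|)}$. Pettinari \cite{pet} and Wesle \cite{wes} have recently shown that such a comparison can fail on the square lattice.

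We show that in the continuum the formula itself is false if $H_\La$ is measured instantaneously (Theorem \ref{thm-inst}). The measurement can give a particle at the boundary an energy of order $|\La|$, at a cost that is only polynomial. Heavy tails of a similar ultraviolet origin occur in heat statistics \cite{bpr}.

Landau and Lifshitz \cite[\S110]{ll} restrict the thermodynamic theory of fluctuations to quantities that vary slowly on the time scale $\hbar\beta$, which is about $25$ femtoseconds at room temperature. Our main result (Theorem \ref{thm-main}) says that this restriction suffices. Once the energy is smoothed over the thermal time, Einstein's formula holds exactly, at every temperature and density. The same is true for all finite-range spin systems, including those of \cite{pet,wes} (Appendix \ref{app-lattice}).

The upper bound follows from a trace inequality valid for any quantum system. For the lower bound one must show that a hot or cold region keeps its energy during the measurement. The obstacle is that the energy current is cubic in the momenta and is not controlled by the energy. In derivations of the Euler equations this is handled by modifying the kinetic energy \cite{ovy} or by assuming a bound on high momenta \cite{ny}. We never estimate the energy current. We bound the flow of \emph{entropy} instead, and recover the energy from the entropy by thermodynamics.

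\section{Main results}

We set $\hbar=m=1$. The container $V$ is a $d$-dimensional torus of side $\ell$, and $\La$ is the centered open cube of side $L$. Here $L$ and $\ell\ge 8L$ are integers. By \emph{cells} we mean the unit cubes of a grid that tiles $V$ and $\La$. The Fock space over $V$, symmetric or antisymmetric, is $\cf$.

The pair potential $v$ is even, continuous and nonnegative. It vanishes for $|x|\ge R$, has an integrable Fourier transform, and satisfies $v(0)>0$. For fermions $v=0$ is also allowed. For a bounded function $f$ on $V$ let $N(f)=\sum_if(x_i)$, and let $H(f)$ be the quadratic form
\[
H(f)[\psi]=\frac12\sum_i\int f(x_i)|\nabla_i\psi|^2+\sum_{i<j}\int\frac{f(x_i)+f(x_j)}2\,v(x_i-x_j)|\psi|^2 .
\]
The Hamiltonian is $H=H(1)$ and the particle number is $N=N(1)$. The energy and the number of particles in a set $A$ are $H_A=H(1_A)$ and $N_A=N(1_A)$. For every cell $c$ and every $\eta>0$,
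\begin{equation}
N_c\le\eta H_c+C_\eta,\qquad\mbox{and, if $v\neq0$,}\qquad N_c^2\le C(H_c+N_c).
\label{stab}
\end{equation}
These follow from $v(0)>0$, or from the exclusion principle if $v=0$. We fix $\beta>0$ and $\alpha\in\R$. The equilibrium state is
\[
\omega=\Xi^{-1}e^{-\beta H+\alpha N},\qquad\Xi=\tr e^{-\beta H+\alpha N}.
\]
We use the same symbol for a density matrix and for its expectations.

We need the standard facts about the thermodynamic limit \cite[Chap.~3]{ru}, \cite{gr}. Let $Z_\La(\beta,\alpha)$ be the grand canonical partition function of $\La$ with Dirichlet boundary conditions. Then
\begin{equation}
p(\beta,\alpha)=\lim_{L\to\infty}L^{-d}\log Z_\La(\beta,\alpha),\qquad\log Z_\La\le(L+R)^d\,p ,
\label{press}
\end{equation}
and $p$ is finite and convex. Let $\en_0(\rho)$ be the ground state energy density and $\cd=\{(\en,\rho):\rho>0,\ \en>\en_0(\rho)\}$. For $(\en,\rho)\in\cd$, the number of Dirichlet eigenvalues below $\en|\La|$ with $\lfloor\rho|\La|\rfloor$ particles is $\exp(|\La|(s(\en,\rho)+o(1)))$. The function $s$ is concave, it is strictly increasing and unbounded in $\en$, and
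\begin{equation}
p(\beta,\alpha)=\sup_{\cd}\,[\,s(\en,\rho)-\beta\en+\alpha\rho\,].
\label{leg}
\end{equation}
For $\lambda<\beta$ and $\gamma\in\R$ we define
\[
g(\lambda,\gamma)=p(\beta-\lambda,\alpha+\gamma)-p(\beta,\alpha),\qquad I(\en)=\sup_{\lambda<\beta}\,[\,\lambda\en-g(\lambda,0)\,].
\]
By convex duality $I(\en)=\inf_\rho J(\en,\rho)$ for $\en>0$, so $I$ is Einstein's rate function for the energy. It is continuous on $[0,\infty)$ and infinite for $\en<0$.

A measurement of finite duration is described by a window
\begin{equation}
w=\nu*w_\beta,\qquad w_\beta(t)=\frac1{\beta\cosh(\pi t/\beta)},
\label{window}
\end{equation}
where $\nu$ is an arbitrary probability measure on $\R$, which may depend on $L$. For $\nu=\delta_0$ one averages over the thermal time only. For $\nu$ uniform on an interval one has an ordinary time average with rounded edges. The \emph{duration} is $\tau=\int|t|\,w(t)\,dt$. We put
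\[
\wt H_\La=\int w(t)\,e^{itH}H_\La e^{-itH}\,dt ,
\]
and define $\wt N_\La$ in the same way. This is a nonnegative form on the form domain of $H$, and $\wt H_\La\le H$. It is closable by Fatou's lemma, and we identify it with the operator of its closure.

All limits $L\to\infty$ below are uniform in $\ell\ge8L$. In particular, one may first let the container become infinite.

\begin{theorem}\label{thm-main}
Let $d\ge1$, $\beta>0$ and $\alpha\in\R$, with either statistics, and suppose that $\tau/L\to0$. Then the law of $\wt H_\La/|\La|$ in the state $\omega$ satisfies the large deviation principle with speed $|\La|$ and rate function $I$. In particular, for $0\le a<b$,
\[
\lim_{L\to\infty}\frac1{|\La|}\log\omega\big(\{\wt H_\La\in|\La|\,[a,b]\}\big)=-\inf_{\en\in[a,b]}I(\en).
\]
Moreover, for all $\lambda<\beta$ and $\gamma\in\R$,
\begin{equation}
\lim_{L\to\infty}\frac1{|\La|}\log\omega\big(e^{\lambda\wt H_\La+\gamma\wt N_\La}\big)=g(\lambda,\gamma).
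\label{cgf}
\end{equation}
\end{theorem}

No differentiability of the pressure is assumed. The condition $\tau/L\to0$ is the natural one, since sound crosses $\La$ in a time of order $L$. The next result shows that the averaging cannot be omitted.

\begin{theorem}\label{thm-inst}
For Fermi statistics, any $\beta>0$, $\alpha\in\R$ and any $\en>0$, there is a constant $C$ such that, for large $L$,
\[
\omega\big(\{H_\La>\en|\La|\}\big)\ge L^{-C}.
\]
\end{theorem}

Since $I(\en)\to\infty$ as $\en\to\infty$, the instantaneous energy violates Einstein's formula at every temperature. Theorem \ref{thm-inst} is proved in Appendix \ref{app-inst}. We make no claim about windows that are not of the form (\ref{window}), or about hard cores and attractive potentials.

\section{Large deviations in the energy}

Here we reduce Theorem \ref{thm-main} to two statements. We write $Y=\wt H_\La/|\La|$. The von Neumann entropy is $S(\sigma)$ and the relative entropy is $S(\sigma|\omega)$. The symbol $O(\delta)$ stands for a quantity whose absolute value has $\limsup_{L\to\infty}$ at most $C\delta$, with $C$ independent of $\delta$.

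\begin{theorem}\label{thm-upper}
For $\lambda<\beta$, $\gamma\in\R$ and any window \emph{(\ref{window})},
\[
\log\omega\big(e^{\lambda\wt H_\La+\gamma\wt N_\La}\big)\le|\La|\,(g(\lambda,\gamma)+o(1)).
\]
\end{theorem}

\begin{theorem}\label{thm-trial}
Let $(\en,\rho)\in\cd$ and $\tau/L\to0$. For every small $\delta>0$ there are states $\sigma$ on $\cf$ such that
\begin{align}
S(\sigma|\omega)&\le|\La|\,(J(\en,\rho)+O(\delta)),\label{t1}\\
\sigma(\wt N_\La)&=|\La|\,(\rho+O(\delta)),\label{t2}\\
\sigma(Y)&\le\en+O(\delta),\label{t3}\\
\sigma\big((1+Y)^{-1}\big)&\le(1+\en)^{-1}+O(\sqrt\delta).\label{t4}
\end{align}
\end{theorem}

The first is proved in Sections \ref{sec-gen} and \ref{sec-inf}, the second in Sections \ref{sec-flow} and \ref{sec-trial}.

\medskip
Since $g(\lambda,0)$ is finite near $\lambda=0$, Theorem \ref{thm-upper} and the exponential Chebychev inequality give the large deviation upper bound for all closed sets.

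For the lower bound we use the identity
\[
\frac{(Y-\en)^2}{1+Y}=(1+Y)-2(1+\en)+\frac{(1+\en)^2}{1+Y}.
\]
By (\ref{t3}) and (\ref{t4}) its expectation in $\sigma$ is $O(\sqrt\delta)$. Fix $\eta>0$ and let $P$ be the spectral projection $\{|Y-\en|<\eta\}$. It follows that $\sigma(P)=1-O(\sqrt\delta)$. Monotonicity of the relative entropy under the measurement of $P$ gives
\[
-\sigma(P)\log\omega(P)\le S(\sigma|\omega)+\log2 .
\]
Letting $L\to\infty$ and then $\delta\to0$, we obtain $\liminf|\La|^{-1}\log\omega(P)\ge-J(\en,\rho)$. We optimize over $\rho$, and reach $\en=0$ by the continuity of $I$. This is the lower bound for open sets.

Finally, let $B=\lambda\wt H_\La+\gamma\wt N_\La$. Monotonicity under the measurement of $B$ and Jensen's inequality give $\log\omega(e^B)\ge\sigma(B)-S(\sigma|\omega)$. By (\ref{t3}), (\ref{t4}) and Jensen's inequality, $\sigma(Y)=\en+O(\sqrt\delta)$. Hence
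\[
\liminf|\La|^{-1}\log\omega(e^B)\ge\lambda\en+\gamma\rho-J(\en,\rho).
\]
By (\ref{leg}) the supremum of the right side over $\cd$ is $g(\lambda,\gamma)$. This proves (\ref{cgf}). \qed

\section{Generating function}\label{sec-gen}

The Golden--Thompson inequality states that $\tr(e^{-\beta H}e^K)\ge\tr e^{-\beta H+K}$. Averaging $K$ over the thermal time reverses it. Time averages with similar kernels appear in quantum belief propagation \cite{has} and in the multivariate trace inequalities of Sutter, Berta and Tomamichel \cite{sbt}.

\begin{lemma}\label{lem-gt}
Let $H$ and $K$ be Hermitian matrices, let $w$ be as in \emph{(\ref{window})}, and put $\wt K=\int w(t)e^{itH}Ke^{-itH}dt$. Then
\[
\tr\big(e^{-\beta H}e^{\wt K}\big)\le\tr e^{-\beta H+K}.
\]
\end{lemma}

\proof For $0\le u\le1$ let $X(u)=e^{-u\beta H/2}e^{u\wt K/2}$. Then
\[
X'(u)=\tfrac12\big(-\beta H+K_u\big)X(u),\qquad K_u=e^{-u\beta H/2}\wt Ke^{u\beta H/2}.
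\]
The Fourier transform of $w_\beta$ is $1/\cosh(\beta x/2)$. In an eigenbasis of $H$, with $x=E_m-E_n$, the Hermitian part of $K_u$ therefore has the matrix elements
\[
K_{mn}\;\frac{\cosh(u\beta x/2)}{\cosh(\beta x/2)}\int e^{itx}\,d\nu(t).
\]
For $u<1$ the quotient is the Fourier transform of $\mathrm{Re}\,w_\beta(t+iu\beta/2)$. This function has integral one, and it is positive because it has the sign of $\cos(\pi u/2)\cosh(\pi t/\beta)$. Thus the Hermitian part of $-\beta H+K_u$ is an average of the matrices $e^{itH}(-\beta H+K)e^{-itH}$ with respect to a probability measure.

Let $\kappa_1\ge\kappa_2\ge\dots$ be the eigenvalues of $-\beta H+K$. The sum of the $j$ largest eigenvalues is a convex, unitarily invariant function. For the Hermitian part of $-\beta H+K_u$ it is therefore at most $\kappa_1+\dots+\kappa_j$. Hence, for every vector $\xi$ in the $j$-th exterior power,
\[
\frac d{du}\|X(u)^{\wedge j}\xi\|^2\le(\kappa_1+\dots+\kappa_j)\,\|X(u)^{\wedge j}\xi\|^2 .
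\]
It follows that the singular values $s_1\ge s_2\ge\dots$ of $X(1)$ satisfy $s_1^2\cdots s_j^2\le e^{\kappa_1+\dots+\kappa_j}$ for all $j$. By Weyl's majorization lemma \cite[Chap.~II]{bh}, $\sum s_i^2\le\sum e^{\kappa_i}$. This is the assertion. \qed

For an open set $O\subset V$ and bounded functions $a$ and $b$, with $\inf b>0$, let
\[
Z_O(b,a)=\tr e^{-H(b)+N(a)},
\]
where the trace is over the Fock space of $O$, with Dirichlet boundary conditions. Thus $\Xi=Z_V(\beta,\alpha)$.

\begin{lemma}\label{lem-gt2}
For $\lambda<\beta$ and $\gamma\in\R$,
\[
\omega\big(e^{\lambda\wt H_\La+\gamma\wt N_\La}\big)\le\Xi^{-1}Z_V(\beta-\lambda1_\La,\alpha+\gamma1_\La).
\]
\end{lemma}

\proof See Appendix \ref{app-approx}.

\section{Infinite volume limit}\label{sec-inf}

We now estimate ratios of partition functions, with errors that do not depend on the container. Theorem \ref{thm-upper} follows from Lemma \ref{lem-gt2} and part (a) of the next lemma.

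\begin{lemma}\label{lem-local}
Let $\La$ be a cube of side $L\to\infty$, not necessarily an integer. Uniformly in $\ell\ge4L$,
\begin{itemize}
\item[(a)] $\log Z_V(\beta-\lambda1_\La,\alpha+\gamma1_\La)-\log\Xi\le|\La|\,(g(\lambda,\gamma)+o(1))$;
\item[(b)] $\log\Xi-\log Z_{V\setminus\bar\La}(\beta,\alpha)=|\La|\,(p(\beta,\alpha)+o(1))$.
\end{itemize}
\end{lemma}

\proof The function $\log Z_O(b,a)$ is nonnegative and convex. It decreases in $b$ and increases in $a$. By the min-max principle,
\begin{equation}
Z_V\ge Z_OZ_{O'}\qquad\mbox{if }\ \mathrm{dist}(O,O')\ge R.
\label{super}
\end{equation}
In the other direction, let $\chi_j$ be Lipschitz functions vanishing outside $O_j$, with $\sum\chi_j^2=1$ and $\frac12\sum|\nabla\chi_j|^2\le u$. Then
\begin{equation}
Z_V(b,a)\le\prod_jZ_{O_j}(b,a+bu).
\label{ims}
\end{equation}
To see this, second quantize the isometry $f\mapsto(\chi_jf)_j$, as in \cite{lew}. It embeds $\cf$ in the tensor product of the Fock spaces of the sets $O_j$. We have $\sum_j|\nabla(\chi_jf)|^2\le|\nabla f|^2+2u|f|^2$ pointwise, and $v\ge0$. So the sum of the forms $H(b)-N(a+bu)$ of the factors pulls back to a form not larger than $H(b)-N(a)$, and the min-max principle gives (\ref{ims}). A periodic partition at scale one shows in particular that $\log Z_V\le C\ell^d$ for constant $b$ and $a$.

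\step1 For $h\ge1$ choose smooth $\chi_z$, $z\in h\Z^d$, supported in cubes $O_z$ of side $h+\sqrt h$, with $\sum\chi_z^2=1$ and $\frac12\sum|\nabla\chi_z|^2\le\kappa/h$. Here $\kappa$ depends only on $d$. Keep those $\chi_z$ whose support meets $\bar\La$, and complete them by one function, which vanishes on $\bar\La$. We may take $u=(\kappa/h)1_{\La^+}$, where $\La^+$ is the concentric cube of side $L+4h$.

Put $G(f)=\log Z_V(\beta,\alpha+f)-\log\Xi$, and let $\La^-$ be the concentric cube of side $L-2R$. Suppose $(b,a)=(\beta,\alpha)$ outside $\La$. We apply (\ref{ims}), and then (\ref{super}) to $V\setminus\bar\La$ and $\La^-$. This gives
\begin{equation}
\log Z_V(b,a)-\log\Xi\le G(\beta u)-\log Z_{\La^-}(\beta,\alpha)+\sum_z\log Z_{O_z}(b,a+bu).
\label{basic}
\end{equation}

\step2 Let $G_L=G(1_\La)$, where $\La$ means $V$ if $L\ge\ell$. By convexity, $G(\beta u)\le(\beta\kappa/h)G_{L+4h}$ when $\beta\kappa\le h$. Fix $h_0\ge1$ with $\beta\kappa/h_0\le2^{-d-1}$, and use (\ref{basic}) with $(b,a)=(\beta,\alpha+1_\La)$. We obtain
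\[
G_L\le2^{-d-1}G_{2L}+CL^d\qquad(4h_0\le L\le\ell/4).
\]
For $L>\ell/4$ we have $G_L\le C\ell^d\le C'L^d$. So the finite number $M=\sup_{L\ge4h_0}G_L/L^d$ satisfies $M\le M/2+C''$. Hence, for every large $h$,
\begin{equation}
G(\beta u)\le CL^d/h\qquad(L\ge4h),
\label{Gu}
\end{equation}
with $C$ independent of $h$ and $\ell$.

\step3 Take $(b,a)=(\beta-\lambda1_\La,\alpha+\gamma1_\La)$ in (\ref{basic}). For fixed $h$, the cubes $O_z$ that meet the boundary of $\La$ contribute at most $C_hL^{d-1}$. By (\ref{press}), the others contribute at most
\[
|\La|\,h^{-d}(h+\sqrt h+R)^d\;p\big(\beta-\lambda,\ \alpha+\gamma+(\beta-\lambda)\kappa/h\big).
\]
We use (\ref{Gu}) and let $L\to\infty$, then $h\to\infty$. This proves (a).

In (b), the inequality $\ge$ follows from (\ref{super}). For the other one, convexity gives $G(\beta u)+G(-\beta u)\ge0$. Together with (\ref{ims}) for $a=\alpha-\beta u$, this yields
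\[
\log\Xi\le G(\beta u)+\log Z_{V\setminus\bar\La}(\beta,\alpha)+\sum_z\log Z_{O_z}(\beta,\alpha).
\]
We conclude as in (a). \qed

The lemma controls the local energy at all times. Let $\La'$ be the centered cube of side $2L$, let $\sigma$ be a state of finite energy, and put $\sigma_t=e^{-itH}\sigma e^{itH}$. We have $S(\sigma_t|\omega)=S(\sigma|\omega)$. The Gibbs variational principle and (a), with $\lambda=\beta/2$ and $\gamma=1$, therefore give
\begin{equation}
\sigma_t(H_{\La'}+N_{\La'})\le C\big(S(\sigma|\omega)+L^d\big)\qquad\mbox{for all }t\in\R.
\label{apriori}
\end{equation}

\section{The flow of entropy}\label{sec-flow}

We divide the gas in two along a smooth layer. Let $\theta:V\to[0,\pi/2]$ be smooth, with first and second derivatives bounded by a constant that depends only on $d$. The \emph{layer} is the closure of $\{0<\theta<\pi/2\}$. The \emph{shell} $\Gamma$ is the union of the cells within distance $R+2\sqrt d$ of the layer. The isometry $f\mapsto(f\cos\theta,f\sin\theta)$ has a second quantization
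\[
W:\cf\to\cf\otimes\cf .
\]
We speak of particles of type 1 and type 2, with numbers $N_1$ and $N_2$.

Let $\ca_1$ and $\ca_2$ be auxiliary spaces of finite dimension, on which $H$ and $W$ act trivially. Let $\psi\in\cf\otimes\ca_1\otimes\ca_2$ be a smooth unit vector with bounded particle number, and let $\sigma$ be its reduced state on $\cf$. We regard $\Psi_t=We^{-itH}\psi$ as a vector of
\[
(\cf\otimes\ca_1)\otimes(\cf\otimes\ca_2).
\]
Let $\cs(t)$ be its entanglement entropy, that is, the entropy of its reduced state on the first factor.

\begin{theorem}\label{thm-flow}
Suppose that $\Psi_0$ is a product vector and that $N_1\Psi_0=n\Psi_0$. Put $q(t)=|\Gamma|+\sigma_t(H_\Gamma+N_\Gamma)$. Then
\[
\cs(t)+\big\langle\Psi_t,|N_1-n|\,\Psi_t\big\rangle\le C\,\Big|\int_0^tq(s)\,ds\Big| ,
\]
where $C$ depends only on $d$ and $v$.
\end{theorem}

For spin systems with bounded interactions, entanglement grows at a rate bounded by the area of the cut \cite{vmv}. Here the velocities and the interactions are unbounded, and the energy near the cut has to be added to the area. As in the work on the entangling capacity of product Hamiltonians \cite{dur,clv}, we compute in the Schmidt basis.

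\begin{lemma}\label{lem-schmidt}
Let $\Psi=\sum_i\sqrt{r_i}\,u_i\otimes u_i'$ be a Schmidt decomposition, with $r_i>0$. Let $F$ be a bounded self-adjoint operator on the first factor, with $Fu_i=F_iu_i$ and $|F_i-F_j|\le|\log(r_i/r_j)|$. Let $A$ and $B$ be bounded operators on the first and on the second factor. Then, for every $M\ge0$,
\[
\big|\langle\Psi,[F,A\otimes B]\Psi\rangle\big|\le M\|A^*\Psi\|\|B\Psi\|+2e^{-M/4}\big(\|A^*\Psi\|\|B^*\Psi\|+\|A\Psi\|\|B\Psi\|\big).
\]
\end{lemma}

\proof With $A_{ij}=\langle u_i,Au_j\rangle$ and $B_{ij}=\langle u'_i,Bu'_j\rangle$, the expectation equals $\sum_{ij}\sqrt{r_ir_j}\,(F_i-F_j)A_{ij}B_{ij}$. Since $ye^{-y/2}\le2e^{-M/4}$ for $y\ge M$,
\[
\sqrt{r_ir_j}\,|\log(r_i/r_j)|\le M\sqrt{r_ir_j}+2e^{-M/4}(r_i+r_j).
\]
Now use the Schwarz inequality, together with $\sum_{ij}r_i|A_{ij}|^2\le\|A^*\Psi\|^2$, $\sum_{ij}r_j|A_{ij}|^2\le\|A\Psi\|^2$ and the same bounds for $B$. \qed

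\noindent\textsc{Proof of Theorem \ref{thm-flow}.} The particle number is bounded throughout. So the potential energies and the creation and annihilation operators act as bounded operators. Also $\Psi_t$ is continuously differentiable in $t$ and has two square integrable derivatives in the positions.

\step1 \emph{The equation of motion.} Let $D=\nabla\theta\cdot\nabla+\frac12\Delta\theta$, which is antisymmetric. Conjugating $-\frac12\Delta$ on $L^2(V)\oplus L^2(V)$ by the rotation of angle $\theta(x)$ gives
\[
-\tfrac12\Delta+\tfrac12|\nabla\theta|^2+\begin{pmatrix}0&-D\\ D&0\end{pmatrix}.
\]
Therefore
\[
i\dot\Psi_t=(H'\otimes1+1\otimes H'+U+T)\Psi_t,\qquad H'=H+\tfrac12N(|\nabla\theta|^2).
\]
Here $U$ is the potential energy between particles of different types, and $T$ is the second quantization of the off-diagonal matrix.

Choose smooth functions $\zeta_c$, translates of each other, with $\sum_c\zeta_c^2=1$. We take $\zeta_c$ supported in the cube of side 2 concentric with the cell $c$. Let $f_{ck}$, $k\in\pi\Z^d$, be $\zeta_c$ times the normalized plane wave of momentum $k$ in that cube. Then $\sum_{c,k}|f_{ck}\rangle\langle f_{ck}|=1$, and so
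\begin{equation}
T=\sum_{c,k}a_1^*(f_{ck})\,a_2(Df_{ck})+\mathrm{h.c.}
\label{hop}
\end{equation}
Only cells for which the support of $\zeta_c$ meets the layer contribute, and we sum over those. Each term is a tensor product. For fermions this requires a factor $(-1)^{N_1}$, which we attach to the first operator and which changes no norm.

Put $x_{ck}=\|a_1(f_{ck})\Psi_t\|$ and $y_{ck}=\|a_2(Df_{ck})\Psi_t\|$. The one-particle density matrices of the two types are obtained from that of $\sigma_t$ by multiplying on both sides by $\cos\theta$ and by $\sin\theta$. Parseval's identity thus gives
\begin{equation}
\sum_{c,k}\big[(1+|k|^2)\,x_{ck}^2+y_{ck}^2\big]\le C\,\sigma_t(H_\Gamma+N_\Gamma).
\label{xy}
\end{equation}

\step2 \emph{The derivative of the entropy.} Let $\varrho_t$ be the reduced state of $\Psi_t$ on the first factor. For $\eta>0$ let
\[
\phi_\eta(r)=-(r+\eta)\log(r+\eta)+\eta\log\eta,\qquad F=\phi_\eta'(\varrho_t).
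\]
The operator $F$ is bounded and satisfies the hypothesis of Lemma \ref{lem-schmidt}. Since $\varrho_t$ is continuously differentiable in trace norm,
\begin{equation}
\frac d{dt}\tr\phi_\eta(\varrho_t)=2\,\mathrm{Re}\,\langle F\Psi_t,\dot\Psi_t\rangle=2\,\mathrm{Im}\,\langle F\Psi_t,(U+T)\Psi_t\rangle .
\label{dS}
\end{equation}
The terms with $H'$ drop out because $\langle F\Psi_t,(H'\otimes1)\Psi_t\rangle$ and $\langle F\Psi_t,(1\otimes H')\Psi_t\rangle$ are real, as one sees in the Schmidt basis. The right side of (\ref{dS}) is $-i$ times the expectation of $[F,U+T]$. The series (\ref{hop}) may be inserted term by term, by (\ref{xy}) and the Schwarz inequality.

\step3 \emph{The term $T$.} We apply Lemma \ref{lem-schmidt} to the term $(c,k)$ of (\ref{hop}), with $M=|k|$. We have $\|a^*(f)\Psi\|\le\|a(f)\Psi\|+\|f\|$, $\|f_{ck}\|\le1$ and $\|Df_{ck}\|\le C(1+|k|)$. So this term and its adjoint contribute at most
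\[
C\big[(1+|k|^2)\,x_{ck}^2+y_{ck}^2+(1+|k|)^2e^{-|k|/4}\big].
\]
By (\ref{xy}), the sum over $c$ and $k$ is at most $Cq(t)$.

\step4 \emph{The term $U$.} In both $\Psi_t$ and $F\Psi_t$, particles of type 1 lie in $\{\theta<\pi/2\}$ and particles of type 2 lie in $\{\theta>0\}$. Hence they interact only through pairs of cells $c,c'\subset\Gamma$ at distance at most $R$. Write $v(x)=\int\hat v(k)e^{ik\cdot x}dk$. The interaction of such a pair is
\[
\int\hat v(k)\Big(\sum_{x_i\in c}e^{ik\cdot x_i}\Big)\otimes\Big(\sum_{y_j\in c'}e^{-ik\cdot y_j}\Big)\,dk .
\]
The two factors are multiplication operators, bounded in modulus by the total numbers of particles in $c$ and in $c'$. By Lemma \ref{lem-schmidt} with $M=0$, the pair contributes at most $2\|\hat v\|_1\,\sigma_t(N_c^2+N_{c'}^2)$. By (\ref{stab}), the sum over pairs is at most $Cq(t)$.

\step5 We have shown that (\ref{dS}) is at most $Cq(t)$ in absolute value, uniformly in $\eta$. As $\varrho_0$ is pure, $\tr\phi_\eta(\varrho_0)=\phi_\eta(1)$, which tends to $0$ with $\eta$. By concavity, $\phi_\eta(r)-r\phi_\eta(1)\ge0$ on $[0,1]$. Integrating in time and applying Fatou's lemma as $\eta\to0$, we get the bound on $\cs(t)$.

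The operator $|N_1-n|$ commutes with all terms of the equation of motion except $T$, and it changes by at most one when a particle changes type. The time derivative of its expectation is therefore bounded by $2\sum x_{ck}y_{ck}\le Cq(t)$. \qed

\section{Persistence of a fluctuation}\label{sec-trial}

We prove Theorem \ref{thm-trial}. Let $\La_r$ be the centered cube of side $(1+r)L$, and write $s=s(\en,\rho)$ and $p=p(\beta,\alpha)$.

\step1 \emph{The state.} Let $n=\lfloor\rho|\La_{-\delta}|\rfloor$. Consider the span of the $n$-particle Dirichlet eigenfunctions in $\La_{-\delta}$ with energy below $\en|\La_{-\delta}|$. Its dimension $\cn$ satisfies
\[
\log\cn=|\La|\,(s+O(\delta)).
\]
By approximation in the energy norm, we replace it by a space of the same dimension that consists of smooth functions of compact support, with energy at most $\en|\La_{-\delta}|+1$. Let $\sigma^{\rm in}$ be the normalized projection onto this space.

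In the same way we approximate the Dirichlet Gibbs state of $V\setminus\bar\La_\delta$. This gives a state $\sigma^{\rm out}$ of finite rank that commutes with $N$, has smooth eigenfunctions of compact support, and satisfies
\[
\sigma^{\rm out}(\beta H-\alpha N)-S(\sigma^{\rm out})\le-\log Z_{V\setminus\bar\La_\delta}(\beta,\alpha)+1 .
\]
Let $\sigma$ be the product of $\sigma^{\rm in}$, $\sigma^{\rm out}$ and the vacuum in the corridor between them. The two parts do not interact when $L$ is large. Since
\begin{equation}
S(\sigma|\omega)=\sigma(\beta H-\alpha N)-S(\sigma)+\log\Xi ,
\label{rel}
\end{equation}
Lemma \ref{lem-local}(b) gives (\ref{t1}). We purify $\sigma^{\rm in}$ with a space $\ca_1$ of dimension $\cn$, and $\sigma^{\rm out}$ with a space $\ca_2$. Let $\psi$ be the resulting vector.

\step2 \emph{Choice of two cuts.} Let $\theta$ vanish inside, and equal $\pi/2$ outside, a layer of bounded thickness along the boundary of a centered cube. If the layer lies in the empty corridor, then $\Psi_0$ is a product vector with $N_1=n$, and Theorem \ref{thm-flow} applies. Define
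\[
\Delta(t)=\cs(t)+\big\langle\Psi_t,|N_1-n|\,\Psi_t\big\rangle+q(t).
\]
Each of the regions $\La_\delta\setminus\La_{\delta/2}$ and $\La_{-\delta/2}\setminus\La_{-\delta}$ contains at least $c\delta L$ disjoint shells, for some $c>0$. By (\ref{apriori}) and (\ref{t1}), the sum of $q(t)$ over these shells is at most $CL^d$, for every $t$. Hence each region contains a shell for which
\begin{equation}
\int w(t)\,\Delta(t)\,dt\le C\delta^{-1}(1+\tau)L^{d-1}=o(L^d).
\label{small}
\end{equation}
We call these two choices the \emph{outer} and the \emph{inner} cut.

The number $\sigma_t(N_\La)$ lies between the expectations of $N_1$ for the inner and for the outer cut. So (\ref{small}) proves (\ref{t2}).

For either cut, let $\sigma_t^1$ and $\sigma_t^2$ be the reduced states of $\Psi_t$ on the two copies of $\cf$. The reduced state on $\ca_1$ is $\cn^{-1}$ times the identity at all times. The Araki--Lieb inequality \cite{al} gives
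\begin{equation}
S(\sigma_t^1)\le\log\cn+\cs(t).
\label{AL}
\end{equation}

\step3 \emph{The energy does not increase.} We use the outer cut. As in the proof of (\ref{ims}),
\[
\sigma_t^1(H)+\sigma_t^2(H)\le\sigma_t(H)+Cq(t).
\]
Since $\theta=0$ within distance $R$ of $\La$, we have $\sigma_t^1(H)\ge\sigma_t(H_\La)$. The state $\sigma_t^2$ lives in $V\setminus\bar\La$, so that
\[
\sigma_t^2(\beta H-\alpha N)-S(\sigma_t^2)\ge-\log Z_{V\setminus\bar\La}(\beta,\alpha).
\]
By subadditivity, $S(\sigma_t)\le S(\sigma_t^1)+S(\sigma_t^2)$. We insert these bounds and (\ref{AL}) in (\ref{rel}), written at time $t$, and use Lemma \ref{lem-local}(b). The result is
\[
S(\sigma|\omega)\ge\beta\sigma_t(H_\La)-\alpha n-\log\cn+|\La|(p+o(1))-C\Delta(t),
\]
with $o(1)$ independent of $t$. Integrating against $w$ and using (\ref{t1}) and (\ref{small}), we obtain (\ref{t3}).

\step4 \emph{The energy does not decrease.} From now on we use the inner cut. The state $\sigma_t^1$ then lives in $\La$. Let $H^D$ be the Dirichlet Hamiltonian of $\La$, acting on the particles of type 1, and let
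\[
\Pi=\big\{H^D\le(\en-\sqrt\delta)|\La|,\ \ |N_1-n|\le\delta|\La|\big\}.
\]
Since $s$ is concave and strictly increasing in $\en$, there are $\beta'>0$ and $\alpha'$ with $p(\beta',\alpha')=s-\beta'\en+\alpha'\rho$. Keeping only the range of $\Pi$ in the trace $Z_\La(\beta',\alpha')$, we find
\begin{equation}
\log\mathrm{rank}\,\Pi\le|\La|\,\big(s-\beta'\sqrt\delta+O(\delta)\big).
\label{rank}
\end{equation}
We claim that, for every $m>0$,
\begin{equation}
\sigma_t^1(\Pi)\le\frac{\cs(t)}m+\frac{e^m\,\mathrm{rank}\,\Pi}{\cn}.
\label{count}
\end{equation}
Indeed, write the reduced state on $\cf\otimes\ca_1$ as $\sum r_i|u_i\rangle\langle u_i|$. The terms with $r_i<e^{-m}$ have total weight at most $\cs(t)/m$. For any other term, $r_i$ times the reduced state of $u_i$ on $\ca_1$ is at most $\cn^{-1}$. The reduced states of $u_i$ on $\ca_1$ and on $\cf$ have the same norm, which is thus at most $e^m/\cn$. Hence $\langle u_i,\Pi u_i\rangle\le e^m\,\mathrm{rank}\,\Pi/\cn$, and (\ref{count}) follows.

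Take $m=\delta|\La|$. For small $\delta$, the last term of (\ref{count}) tends to zero by (\ref{rank}). By (\ref{small}), both $\int w\,\sigma_t^1(\Pi)\,dt$ and $\int w\,\sigma_t^1(\{|N_1-n|>\delta|\La|\})\,dt$ then tend to zero. Consequently
\begin{equation}
\int w(t)\,\sigma_t^1\big((1+H^D/|\La|)^{-1}\big)\,dt\le(1+\en)^{-1}+O(\sqrt\delta).
\label{res}
\end{equation}

\step5 \emph{Passage to the averaged energy.} Let $\varphi$ be in the form domain of $H$. The shell lies in $\La$ and has volume at most $CL^{d-1}$. So (\ref{stab}) gives
\[
H^D[W\varphi]\le H_\La[\varphi]+CN_\Gamma[\varphi]\le(1+\delta)H_\La[\varphi]+C_\delta L^{d-1}\|\varphi\|^2 .
\]
For large $L$ it follows that
\[
(1+H_\La/|\La|)[\varphi]\ge(1+\delta)^{-1}\,(1+H^D/|\La|)[W\varphi].
\]
We apply this to $\varphi_t=e^{-itH}\varphi$, and use $\langle\varphi,\psi\rangle=\langle W\varphi_t,\Psi_t\rangle$ and the variational formula for the inverse of a positive operator:
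\begin{align*}
\langle\psi,(1+Y)^{-1}\psi\rangle
&=\sup_\varphi\int w(t)\Big(2\,\mathrm{Re}\langle W\varphi_t,\Psi_t\rangle-(1+H_\La/|\La|)[\varphi_t]\Big)\,dt\\
&\le(1+\delta)\int w(t)\,\big\langle\Psi_t,(1+H^D/|\La|)^{-1}\Psi_t\big\rangle\,dt .
\end{align*}
With (\ref{res}) this proves (\ref{t4}), and completes the proof of Theorem \ref{thm-trial}. \qed

\appendix
\section{Appendices}

\subsection{Proof of Lemma \ref{lem-gt2}}\label{app-approx}

All operators commute with $N$, so we work with a fixed particle number and sum at the end. Let $K=\lambda H_\La+\gamma N_\La$, and let $P_E$ be the spectral projection $\{H\le E\}$. It has finite rank and commutes with the dynamics. We apply Lemma \ref{lem-gt} on its range, and then the min-max principle:
\begin{equation}
\sum_{E_m\le E}e^{-\beta E_m}\big\langle\psi_m,e^{P_E\wt KP_E}\psi_m\big\rangle\le\tr e^{-\beta H+K},
\label{trunc}
\end{equation}
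where $H\psi_m=E_m\psi_m$.

One of the forms $\pm\wt K$ is bounded below. Since $0\le\wt H_\La\le H$ and $\wt N_\La$ is bounded, the union of the ranges of the $P_E$ is a core for it. By the monotone convergence theorem for decreasing forms \cite{si}, the resolvents of the compressions, extended by zero, converge strongly to the resolvent of $\wt K$. Hence the spectral measure of each $\psi_m$ for $P_E\wt KP_E$ converges weakly to its spectral measure for $\wt K$. Fatou's lemma allows us to let $E\to\infty$ in (\ref{trunc}). \qed

\subsection{Proof of Theorem \ref{thm-inst}}\label{app-inst}

The closure of $H_\La$ is $T_\La+U_\La$. Here $T_\La$ is the kinetic energy of the particles in $\La$ with Neumann boundary conditions, and $0\le U_\La\le CN_\La N_{\La'}$. The operator $H_\La$ commutes with $N_\La$ and $N_{\La'}$. We have
\begin{equation}
\omega(N_{\La'}^2)\le CL^{2d}.
\label{second}
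\end{equation}
This follows from (\ref{stab}) and (\ref{apriori}) if $v\ne0$. If $v=0$, it holds because the variance of $N_{\La'}$ is at most its mean.

For $Q\ge1$, let $M$ be the number of particles in $\La$ whose Neumann momentum in the first direction exceeds $Q$. We first show that, for large $Q$ and $L$,
\begin{equation}
\omega(M)\ge cQ^{-3}.
\label{M}
\end{equation}
The one-particle density matrix of $\omega$ is diagonal in momentum, with occupation numbers $n_k\le1$. By (\ref{super}), $\log\Xi\ge c\ell^d$. By (\ref{ims}), $\ell^{-d}\log Z_V(\beta,\alpha')$ is arbitrarily small for very negative $\alpha'$. Convexity of $\log\Xi$ in $\alpha$ and in $\beta$ now gives $\sum n_k\ge c\ell^d$ and $\sum|k|^2n_k\le C\ell^d$. Together with $n_k\le1$, these bounds show that the particles with $c'\le|k_1|\le C'$ have density at least $c'$, for suitable $c',C'>0$.

On $[0,L]$, the squared coefficient of $e^{ik_1x}$ along the Neumann mode of momentum $q=\pi j/L$ is
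\[
\frac2L\;\frac{k_1^2\,|1-(-1)^je^{ik_1L}|^2}{(q^2-k_1^2)^2}.
\]
For two consecutive values of $j$, the factors $|1\mp e^{ik_1L}|^2$ add up to 4. So the sum over $q>Q$ is at least $ck_1^2Q^{-3}$ when $|k_1|\le Q/2$. This proves (\ref{M}).

Let $P=\{H_\La>\en|\La|\}$, and let $\Omega$ be a purification of $\omega$. On the range of $1-P$ we have $N_\La\le CL^d$, by (\ref{stab}). With (\ref{second}) this gives $\|T_\La(1-P)\Omega\|\le CL^{2d}$. Since $M\le4T_\La^2/Q^4$ and $M\le N_\La$,
\begin{align*}
\omega(M)^{1/2}&\le2Q^{-2}\|T_\La(1-P)\Omega\|+\|N_\La^{1/2}P\,\Omega\|\\
&\le CL^{2d}Q^{-2}+CL^{d/2}\,\omega(P)^{1/4}.
\end{align*}
Choose $Q=L^{4d+1}$. The first term is then negligible compared with $Q^{-3/2}$, and (\ref{M}) gives $\omega(P)\ge L^{-C}$. \qed

\subsection{Lattice systems}\label{app-lattice}

Let $\Phi$ be a translation invariant interaction of finite range between finite-dimensional spins on $\Z^d$. Let $V$ be a discrete torus, $H_A=\sum_{X\subset A}\Phi(X)$, $H=H_V$ and $\omega=e^{-\beta H}/\tr e^{-\beta H}$. Put
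\[
p(\beta)=\lim_{L\to\infty}|\La|^{-1}\log\tr e^{-\beta H_\La},\qquad g(\lambda)=p(\beta-\lambda)-p(\beta)\quad(\lambda\in\R).
\]

\begin{theorem}
For every $d$ and every $\beta>0$, if $\tau/L\to0$, the law of $\wt H_\La/|\La|$ satisfies the large deviation principle with speed $|\La|$ and rate function $I(\en)=\sup_\lambda[\lambda\en-g(\lambda)]$.
\end{theorem}

\proof We have $\|H-H_\La-H_{V\setminus\La}\|\le CL^{d-1}$. So Lemma \ref{lem-gt} gives $\log\omega(e^{\lambda\wt H_\La})\le|\La|(g(\lambda)+o(1))$ for all $\lambda$, and the upper bound follows.

Let $g$ be differentiable at $\lambda_1$ and $\lambda_2$, and put $\en_i=g'(\lambda_i)$. Cut $\La$ into two slabs $A_1$ and $A_2$, with volume fractions tending to $x$ and $1-x$. Let $\sigma$ be the product of the Gibbs states of $A_i$ at $\beta-\lambda_i$ and of $V\setminus\La$ at $\beta$. Then $H_{A_i}/|A_i|\to\en_i$ in mean square, and
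\[
|\La|^{-1}S(\sigma|\omega)\to xI(\en_1)+(1-x)I(\en_2).
\]
Since $\|[H,H_\La]\|\le CL^{d-1}$, we have
\[
\|\wt H_\La-H_{A_1}-H_{A_2}\|\le C(1+\tau)L^{d-1}=o(|\La|).
\]
Hence $\wt H_\La/|\La|$ converges in mean square to $x\en_1+(1-x)\en_2$ in the state $\sigma$. The entropy inequality of Section 3 gives the lower bound $-xI(\en_1)-(1-x)I(\en_2)$ for every neighborhood of this value. The points of differentiability of the convex function $g$ are dense, so these convex combinations approximate every point $(\en,I(\en))$ with $I(\en)<\infty$. \qed

\begin{thebibliography}{99}

\bibitem{al} \textsc{H.~Araki and E.~H.~Lieb}, \emph{Entropy inequalities}, Commun. Math. Phys. \textbf{18} (1970), 160--170.

\bibitem{bpr} \textsc{T.~Benoist, A.~Panati and R.~Raqu\'epas}, \emph{Control of fluctuations and heavy tails for heat variation in the two-time measurement framework}, Ann. Henri Poincar\'e \textbf{20} (2019), 631--674.

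\bibitem{bh} \textsc{R.~Bhatia}, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{clv} \textsc{A.~M.~Childs, D.~W.~Leung and G.~Vidal}, \emph{Reversible simulation of bipartite product Hamiltonians}, IEEE Trans. Inform. Theory \textbf{50} (2004), 1189--1197.

\bibitem{dur} \textsc{W.~D\"ur, G.~Vidal, J.~I.~Cirac, N.~Linden and S.~Popescu}, \emph{Entanglement capabilities of nonlocal Hamiltonians}, Phys. Rev. Lett. \textbf{87} (2001), 137901.

\bibitem{ein} \textsc{A.~Einstein}, \emph{Theorie der Opaleszenz von homogenen Fl\"ussigkeiten und Fl\"ussigkeitsgemischen in der N\"ahe des kritischen Zustandes}, Ann. Physik \textbf{33} (1910), 1275--1298.

\bibitem{glm} \textsc{G.~Gallavotti, J.~L.~Lebowitz and V.~Mastropietro}, \emph{Large deviations in rarefied quantum gases}, J. Stat. Phys. \textbf{108} (2002), 831--861.

\bibitem{geo} \textsc{H.-O.~Georgii}, \emph{Large deviations and the equivalence of ensembles for Gibbsian particle systems with superstable interaction}, Probab. Theory Related Fields \textbf{99} (1994), 171--195.

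\bibitem{gr} \textsc{R.~B.~Griffiths}, \emph{Microcanonical ensemble in quantum statistical mechanics}, J. Math. Phys. \textbf{6} (1965), 1447--1461.

\bibitem{has} \textsc{M.~B.~Hastings}, \emph{Quantum belief propagation: an algorithm for thermal quantum systems}, Phys. Rev. B \textbf{76} (2007), 201102.

\bibitem{ll} \textsc{L.~D.~Landau and E.~M.~Lifshitz}, \emph{Statistical Physics, Part 1}, 3rd ed., Pergamon, 1980.

\bibitem{lan} \textsc{O.~E.~Lanford III}, \emph{Entropy and equilibrium states in classical statistical mechanics}, Lecture Notes in Physics \textbf{20}, Springer, 1973, 1--113.

\bibitem{lls} \textsc{J.~L.~Lebowitz, M.~Lenci and H.~Spohn}, \emph{Large deviations for ideal quantum systems}, J. Math. Phys. \textbf{41} (2000), 1224--1243; arXiv:math-ph/9906014.

\bibitem{lr} \textsc{M.~Lenci and L.~Rey-Bellet}, \emph{Large deviations in quantum lattice systems: one-phase region}, J. Stat. Phys. \textbf{119} (2005), 715--746.

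\bibitem{lew} \textsc{M.~Lewin}, \emph{Geometric methods for nonlinear many-body quantum systems}, J. Funct. Anal. \textbf{260} (2011), 3535--3595.

\bibitem{ny} \textsc{B.~Nachtergaele and H.-T.~Yau}, \emph{Derivation of the Euler equations from quantum dynamics}, Commun. Math. Phys. \textbf{243} (2003), 485--540.

\bibitem{nr} \textsc{K.~Neto\v{c}n\'y and F.~Redig}, \emph{Large deviations for quantum spin systems}, J. Stat. Phys. \textbf{117} (2004), 521--547.

\bibitem{og} \textsc{Y.~Ogata}, \emph{Large deviations in quantum spin chains}, Commun. Math. Phys. \textbf{296} (2010), 35--68.

\bibitem{or} \textsc{Y.~Ogata and L.~Rey-Bellet}, \emph{Ruelle--Lanford functions and large deviations for asymptotically decoupled quantum systems}, Rev. Math. Phys. \textbf{23} (2011), 211--232.

\bibitem{ovy} \textsc{S.~Olla, S.~R.~S.~Varadhan and H.-T.~Yau}, \emph{Hydrodynamical limit for a Hamiltonian system with weak noise}, Commun. Math. Phys. \textbf{155} (1993), 523--560.

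\bibitem{pet} \textsc{L.~Pettinari}, \emph{A finite-range, translation-invariant counterexample to weak Gibbsianity}, arXiv:2610.41871.

\bibitem{ru} \textsc{D.~Ruelle}, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{si} \textsc{B.~Simon}, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. \textbf{28} (1978), 377--385.

\bibitem{sbt} \textsc{D.~Sutter, M.~Berta and M.~Tomamichel}, \emph{Multivariate trace inequalities}, Commun. Math. Phys. \textbf{352} (2017), 37--58.

\bibitem{vmv} \textsc{K.~Van Acoleyen, M.~Mari\"en and F.~Verstraete}, \emph{Entanglement rates and area laws}, Phys. Rev. Lett. \textbf{111} (2013), 170501.

\bibitem{wes} \textsc{M.~Wesle}, \emph{A counterexample to the weak Gibbs and regularity conjectures}, arXiv:2611.06617.

\end{thebibliography}

\end{document}
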